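\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\C{\mathbb{C}}
\def\PP{\mathbb{P}^1}
\def\N{\mathcal{N}}
\def\E{\mathcal{E}}
\def\Sym{\mathfrak{S}}
\def\tr{\operatorname{tr}}
\def\Res{\operatorname{Res}}
\def\inn{\mathrm{in}}
\def\out{\mathrm{out}}

\begin{document}
\title[Bracket algebras and Hurwitz spaces]{Bracket algebras, Hurwitz spaces, and a polynomial subalgebra of the Nichols algebra of $S_6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Nichols algebra $\N_n$ of the transpositions of $S_n$ is a quotient of the bracket algebra of type $A_{n-1}$ and of the Fomin--Kirillov algebra. Its augmentation ideal is nilpotent for $n\leq 5$, and it was recently shown to be infinite-dimensional for $n\geq 6$. We prove that for $n\geq 6$ it contains an element of degree $20$ none of whose powers vanish. Thus the augmentation ideal of $\N_n$ is nil only when $\N_n$ is finite-dimensional. We obtain a polynomial subalgebra in the Nichols algebra of every irreducible finite Coxeter group of rank at least six, in particular in types $C_n$ and $D_n$ for $n\geq 6$. The powers are detected by logarithmic volume forms on the Hurwitz spaces of six-sheeted covers of the line. We construct these forms from the isomonodromic tau functions of two five-dimensional representations of $S_6$.
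\end{abstract}

\maketitle

\section{Introduction}
\label{sec:in}

This paper is about which elements of a bracket algebra survive when all the relations compatible with its coproduct are imposed. M\'esz\'aros \cite{M} studied the bracket algebras of types $C_n$ and $D_n$ by attaching a root polytope to a monomial. The relations then become subdivisions, and the volume is an invariant of the reduction process. Her monomials have linearly independent roots, so their degree is at most $n$. We look for an invariant of this kind in arbitrarily high degree. To a monomial we attach a chamber in a space of branched covers, and we replace the volume by the integral of a holomorphic form.

Setting the squares of the generators to zero in the bracket algebra of type $A_{n-1}$ gives the algebra $\mathcal{FK}_n$ of Fomin and Kirillov \cite{FK}. It surjects onto a Nichols algebra $\N_n$ \cite{MS}. The two algebras coincide and are finite-dimensional for $n\leq 5$. The case $n\geq 6$ was open until 2026, when two results appeared. Andruskiewitsch, Angiono, Heckenberger, Lentner, Reiher and Vendramin \cite{A} proved that $\N_n$ is infinite-dimensional, by passing to characteristic $3$ and applying a classification theorem. Zhang \cite{Z} found by computer a primitive element of degree $14$ which generates a polynomial subalgebra of $\mathcal{FK}_6$.

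Zhang's element maps to zero in $\N_6$, and the argument of \cite{A} does not produce a non-nilpotent element. Both results therefore leave open that the augmentation ideal of $\N_6$ is an infinite-dimensional nil algebra, like Golod's counterexamples to the Kurosh problem. In that case the trivial module would be the only simple $\N_6$-module. Nontrivial modules were sought in \cite{GVV} in the form of point modules. We prove that $\N_6$ contains a polynomial subalgebra, and hence has a nontrivial simple module. The proof is independent of \cite{A,Z}, takes place in characteristic zero, and needs no computer.

Several of our ingredients are known. The relation between Nichols algebras and the homology of configuration spaces is developed in \cite{ETW,KS}, and the geometry of covers of degree at most five is brought to bear on it in \cite{Ch}. The idea of representing a Nichols algebra by contour integrals comes from the theory of screening operators \cite{L}. Tau functions are due to Jimbo, Miwa and Ueno \cite{JMU}. Their holomorphy and their relation to Toeplitz operators go back to Miwa and Malgrange \cite{Mi,Ma}; see also \cite{CGL}. For the bundles attached to a cover and a representation, and for their jumping divisors, see \cite{CVZ,DP}. Our starting observation is that for six sheets a product of tau functions has exactly the local exponents of a volume form.

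The sections are arranged as follows. In Section \ref{sec:alg} we define the algebras and state the main theorem. In Section \ref{sec:cov} we describe monomials in terms of branched covers and state the Form Lemma, on which the proof rests. In Section \ref{sec:tau} we study tau functions when branch points collide, and in Section \ref{sec:form} we prove the Form Lemma. In Section \ref{sec:proof} we prove the main theorem. Section \ref{sec:gen} contains its consequences, including those for types $C_n$ and $D_n$.

\section{The bracket and Nichols algebras of type $A_{n-1}$}
\label{sec:alg}

In this section we state the main theorem and remove some signs from the problem. All algebras are over a field of characteristic zero.

Let $V_n$ be the vector space spanned by the symbols $x_{ij}=-x_{ji}$, $1\leq i\neq j\leq n$. The {\bf bracket algebra of type $A_{n-1}$} is the quotient of the tensor algebra $T(V_n)$ by the relations

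(1) $x_{ij}x_{kl}=x_{kl}x_{ij}$, for $i,j,k,l$ distinct,

(2) $x_{ij}x_{jk}+x_{jk}x_{ki}+x_{ki}x_{ij}=0$, for $i,j,k$ distinct.

\noindent The {\bf Fomin--Kirillov algebra} $\mathcal{FK}_n$ has the further relations $x_{ij}^2=0$.

The group $S_n$ permutes the indices. We give $x_{ij}$ the $S_n$-degree $(ij)$ and define the braiding
$$c(x_{ij}\otimes x_{kl})=\big((ij)\cdot x_{kl}\big)\otimes x_{ij}.$$
Let $c_i$ denote $c$ acting in positions $i$ and $i+1$ of $V_n^{\otimes d}$. For $\pi\in S_d$ with reduced word $s_{i_1}\cdots s_{i_l}$ put $c_\pi=c_{i_1}\cdots c_{i_l}$. The {\bf symmetrizer} is $\Sym_d=\sum_{\pi\in S_d}c_\pi$, and the {\bf Nichols algebra} is
$$\N_n=\bigoplus_{d\geq 0}V_n^{\otimes d}/\ker \Sym_d.$$
It is a quotient of $\mathcal{FK}_n$. The inclusion $V_6\subset V_n$ embeds $\N_6$ in $\N_n$ for $n\geq 6$.

\begin{theorem}\label{main}
There is an element $w\in \N_6$ of degree $20$ and trivial $S_6$-degree such that $w^k\neq 0$ for all $k\geq 1$. In particular, $\N_n$ contains a polynomial subalgebra for every $n\geq 6$.
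\end{theorem}

Let $E$ be the vector space with basis $e_\sigma$, where $\sigma$ runs over the transpositions of $S_6$. Give it the braiding $c=-b$, where
$$b(e_\sigma\otimes e_{\sigma'})=e_{\sigma\sigma'\sigma}\otimes e_\sigma .$$
The following lemma is a form of Vendramin's twist equivalence \cite{V}. It allows us to prove Theorem \ref{main} for $E$ instead of $V_6$.

\begin{lemma}\label{twist}
The subalgebras of $T(V_6)$ and $T(E)$ of trivial $S_6$-degree are isomorphic by a graded map which commutes with all $c_i$.
\end{lemma}

\begin{proof}
In the Clifford algebra with anticommuting generators $\gamma_1,\ldots,\gamma_6$ of square $1$, put $t_{ij}=(\gamma_i-\gamma_j)/\sqrt2$. Then $t_{ij}t_{kl}=-\big((ij)\cdot t_{kl}\big)t_{ij}$. If $(i_1j_1)\cdots(i_dj_d)=1$, then $t_{i_1j_1}\cdots t_{i_dj_d}=\pm1$. Send $x_{i_1j_1}\cdots x_{i_dj_d}$ to this sign times $e_{(i_1j_1)}\cdots e_{(i_dj_d)}$. This map is bijective and multiplicative, and the commutation rule for the $t_{ij}$ shows that it commutes with each $c_i$.
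\end{proof}

\section{Monomials in terms of branched covers}
\label{sec:cov}

In this section we attach elements of $T(E)$ to differential forms on spaces of covers. From now on $d$ and $d'$ are positive multiples of $20$.

Let $H_d$ be the {\bf Hurwitz space} of connected six-sheeted covers of $\PP$ which are simply branched over $d$ distinct unordered points $u_1,\ldots,u_d\in\C$ and unbranched elsewhere. It is a smooth variety with local coordinates $u_1,\ldots,u_d$. Let $H_d^\infty\to H_d$ be the covering space obtained by numbering the sheets over $\infty$.

Call a tuple $\sigma=(\sigma_1,\ldots,\sigma_d)$ of transpositions {\bf good} if its entries generate $S_6$ and have product $1$. The fibre of $H_d^\infty$ over a configuration of points is the set of good tuples, and the braid group acts on it by the moves $b_i$. We use two facts about this action.

\medskip

(H1) It is transitive. This is the classical theorem of Clebsch. Hence $H_d^\infty$ is connected.

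(H2) The stabilizer of a good tuple is generated by the powers of half-twists that it contains, where a half-twist is taken about any arc joining two branch points \cite{MP,WW}.

\medskip

Let $X_d\subset H_d$ be the open set where all $u_i\neq0$. An {\bf odd form} on $X_d$ is a form on the double cover $y^2=u_1\cdots u_d$ which changes sign with $y$. The product of two odd forms is an ordinary form on $X_d$.

A good tuple $\sigma$ determines a {\bf chamber} $C_\sigma\subset X_d$. It consists of the covers with real branch points $0<u_1<\cdots<u_d$ whose monodromy along the standard loops from the lower half-plane is conjugate to $\sigma$. We orient it by $du_1\wedge\cdots\wedge du_d$ and take $y>0$ on it. For a closed odd $d$-form $\xi$ with compact support, put
$$w(\xi)=\sum_{\sigma\ \mathrm{good}}\Big(\int_{C_\sigma}\xi\Big)\,e_{\sigma_1}\cdots e_{\sigma_d}\in E^{\otimes d}.$$

Multiplication in $T(E)$ corresponds to gluing covers. Let $Z$ be the space of triples consisting of a cover in $X_d$, a cover in $X_{d'}$, and a bijection from the fibre of the first over $\infty$ to the fibre of the second over $0$. The covers have no automorphisms, so $Z\to X_d\times X_{d'}$ has $720$ sheets. By (H1), applied to the second cover in the coordinate $1/z$, the space $Z$ is connected.

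For small $t\neq0$, multiply the branch points of the first cover by $t$. Then glue its part over $|z|\leq|t|^{1/2}$ to the part of the second cover over $|z|\geq |t|^{1/2}$, using the bijection. On any relatively compact open subset of $Z$ this defines, for small $t$, an open embedding $g_t$ into $X_{d+d'}$. We lift it to the double covers by $y=t^{d/2}y_1y_2$.

We can now state the lemma which connects Hurwitz spaces to $\N_6$.

\begin{lemma}\label{form} {\bf (Form Lemma)}
There are holomorphic odd $d$-forms $\omega_d$ on $X_d$, for $d=20,40,60,\ldots$, with the following properties.

$(i)$ The cohomology class of $\omega_d$ is nonzero.

$(ii)$ The form $\omega_d$ is cohomologous to a smooth closed odd form $\eta$ which vanishes near collisions. That is, for every $R>1$ there is a $\delta>0$ such that $\eta=0$ wherever all $|u_i|$ lie in $[R^{-1},R]$ and some two of the $u_i$ are at distance less than $\delta$.

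$(iii)$ For all $d,d'$ there is a constant $\kappa\neq0$ such that $g_t^*\omega_{d+d'}\to\kappa\,\omega_d\wedge\omega_{d'}$ as $t\to0$, uniformly on compact subsets of $Z$.
\end{lemma}

The next two sections are devoted to its proof.

\section{Tau functions and colliding branch points}
\label{sec:tau}

Let $\rho_1$ and $\rho_2$ be the five-dimensional irreducible representations of $S_6$ of shapes $(5,1)$ and $(3,3)$. Their characters at $(12)$, $(12)(34)$, $(123)$ are $3,1,2$ and $1,1,-1$, respectively. Thus a transposition has the eigenvalue $-1$ with multiplicity $r$ in $\rho_r$.

Fix $r\in\{1,2\}$. Let $\Lambda$ be the diagonal matrix with $r$ entries $\frac12-\frac r{10}$ and $5-r$ entries $-\frac r{10}$. Then $\tr\Lambda=0$, and
\begin{equation}\label{norm}
\tr\Lambda^2=\tfrac15\ \text{ for } r=1,\qquad \tr\Lambda^2=\tfrac3{10}\ \text{ for } r=2.
\end{equation}

A cover in $H_d$ determines a local system on $\PP\setminus\{u_1,\ldots,u_d\}$ with monodromy $e^{-2\pi i r/10}\rho_r(\sigma_j)$ around $u_j$. Its monodromy group is a finite subgroup of $SL_5(\C)$. A {\bf section} over an open subset of $\PP$ is a multivalued holomorphic row vector with this monodromy which near each $u_j$ has the form $\varphi(z)(z-u_j)^\Lambda C_j$. Here $\varphi$ is holomorphic, and the constant matrix $C_j$ diagonalizes the local monodromy. The sections form a vector bundle $\E_r$ on $\PP$ of rank $5$ with trivial determinant. A {\bf frame} is a matrix $Y$ with $\det Y=1$ whose rows are a basis of sections.

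For a frame $Y$ depending holomorphically on the cover, put $A=Y'Y^{-1}$ and $B=dY\,Y^{-1}$. The prime is the derivative in $z$, and $dY$ is the differential in the parameters. Both $A$ and $B$ are single-valued. At $u_j$ their polar parts are $A_j/(z-u_j)$ and $-A_j\,du_j/(z-u_j)$, where $A_j$ is conjugate to $\Lambda$. Define
$$\theta[Y]=\sum_j\Res_{z=u_j}\big(\tfrac12\tr A^2\big)\,du_j,$$
the sum being over the branch points in the domain of $Y$.

If $\E_r$ is trivial, there is a frame $Y$ on all of $\PP$, unique up to a constant left factor. Then $A=\sum_j A_j/(z-u_j)$ with $\sum_jA_j=0$, and
$$\theta_r:=\theta[Y]=\sum_{i<j}\tr(A_iA_j)\,d\log(u_i-u_j).$$
Since the monodromy is locally constant, this one-form is closed \cite{JMU}. The next lemma is a version of Malgrange's formula for it \cite{Ma}. We include the proof because we need it at degenerate covers.

\begin{lemma}\label{toep}
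Consider a holomorphic family of covers over a dense open subset of a polydisc $P$, and a circle $\Gamma$ which stays away from the branch points. Let $Y_\inn$ and $Y_\out$ be holomorphic families of frames near the two closed discs bounded by $\Gamma$. Suppose that their restrictions to a neighbourhood of $\Gamma$ extend holomorphically over $P$. Then near each point of $P$ there is a holomorphic function $f$ such that $\E_r$ is trivial exactly for the covers with $f\neq0$. If $f\not\equiv0$, then
$$\theta_r=\theta[Y_\inn]+\theta[Y_\out]+d\log f+(\text{a holomorphic one-form}).$$
\end{lemma}

\begin{proof}
Write $\oint$ for $\frac1{2\pi i}\int_\Gamma(\cdot)\,dz$, and put $F=Y_\out Y_\inn^{-1}$. A global frame $Y=pY_\inn=a^{-1}Y_\out$ amounts to a factorization $F=ap$, with $p$ holomorphic inside $\Gamma$ and $a$ holomorphic outside. Such a factorization exists if and only if the Toeplitz operator $T_F$ on the Hardy space of the inner disc is invertible.

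If a frame is multiplied on the left by a holomorphic matrix $g$, its contribution to $\theta$ at $u_j$ changes by $\tr(g^{-1}g'A_j)|_{u_j}\,du_j=-\Res_{u_j}\tr(g^{-1}g'B)$. By the residue theorem and the identity $B_\inn=F^{-1}B_\out F-F^{-1}dF$,
\begin{align*}
\theta_r-\theta[Y_\inn]-\theta[Y_\out]&=-\oint\tr(p^{-1}p'B_\inn+a'a^{-1}B_\out)\\
&=-\oint\tr(F'F^{-1}B_\out)+\oint\tr(p^{-1}p'F^{-1}dF).
\end{align*}
The first integral in the last line is holomorphic on $P$. By Cauchy's theorem the second equals $\beta=\oint\tr(p'p^{-1}a^{-1}da)$.

Put $W=T_{F^{-1}dF}$ and $h=a^{-1}da\,p$. Since $T_F=T_aT_p$, we have
$$T_F^{-1}dT_F-W=T_{p^{-1}}T_h-T_{p^{-1}h}.$$
In terms of Fourier coefficients, the trace of the right hand side is $-\sum_{k>0}k\tr\big((p^{-1})_k\,h_{-k}\big)=\beta$.

Since $\det F=1$, the operator $T_{F^{-1}}$ has index zero. Locally on $P$ we can add to it a constant operator of finite rank to get an invertible operator $Q$. Put $K=QT_F$ and $L=dQ\,Q^{-1}$. Then $K-1$ and $L+W$ are holomorphic families of trace class operators, and
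$$T_F^{-1}dT_F-W=K^{-1}dK-K^{-1}[L,K-1]-(L+W).$$
The middle term has trace zero. Hence $\beta=d\log\det K-\tr(L+W)$, and we take $f=\det K$.
\end{proof}

On the locus where $\E_1$ and $\E_2$ are both trivial, put
$$\Theta=2\theta_1+2\theta_2=\sum_{i<j}h_{ij}\,d\log(u_i-u_j),$$
where $h_{ij}=h_{ji}$ is twice the sum of the two traces $\tr(A_iA_j)$. By \eqref{norm} and $\sum_jA_j=0$,
\begin{equation}\label{row}
\sum_{j\neq i}h_{ij}=-2\big(\tfrac15+\tfrac3{10}\big)=-1.
\end{equation}
We show in Section \ref{sec:form} that this locus is nonempty, and we assume it until then. Lemma \ref{toep}, applied to a small polydisc in $H_d^\infty$, shows that locally $\Theta=d\log\tau$ with $\tau$ holomorphic. This determines a holomorphic function $\tau=\tau_d$ on the universal cover of $H_d$, up to a constant factor.

\begin{lemma}\label{cluster}
Let $S\subset[d]$. Let $u_i=u+tv_i$ for $i\in S$, with the $v_i$ distinct, and keep the other branch points fixed and different from $u$. Then $\tau=O(|t|^{-|S|/2})$ as $t\to0$.
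\end{lemma}

\begin{proof}
We may assume that $u=0$ and that $\tau$ is not identically zero on this family. Fix $r$, and consider the local system on the plane of $v=z/t$ with branch points $v_i$, $i\in S$. Let $m$ be the order of its monodromy at $\infty$.

The sections of polynomial growth form a free $\C[v]$-module of rank $5$. They generate every fibre, because the bundle extends to $\PP$ and is then algebraic. So every basis of the module has nonzero constant determinant. At $\infty$ its elements have convergent expansions $v^{\lambda_a}(\ell_a+O(v^{-1/m}))$, with $\lambda_a\in\frac1m\mathbb{Z}$ and $\ell_a\neq0$. It follows that $\sum\lambda_a\geq0$.

Choose a basis for which $\sum\lambda_a$ is least. We claim that the $\ell_a$ are independent. They are eigenvectors of the monodromy at $\infty$ with eigenvalues $e^{2\pi i\lambda_a}$. If they were dependent, there would be a relation among those with $\lambda_a$ in one class modulo $\mathbb{Z}$. A row operation over $\C[v]$ would then lower the largest exponent occurring in the relation, a contradiction. We obtain a frame
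\begin{equation}\label{red}
Y_1(v)=v^{\Lambda'}\big(C+O(v^{-1/m})\big),
\end{equation}
with $\Lambda'$ real, diagonal and traceless, and $C$ invertible.

Put $t=s^m$ and $Y_\inn=t^{\Lambda'}Y_1(z/t)$. Near a small fixed circle $\Gamma$ about $0$ this is holomorphic at $s=0$, by \eqref{red}. Take $Y_\out$ independent of $s$, so that $\theta[Y_\out]=0$. The function $q=\frac12\tr(Y_1'Y_1^{-1})^2$ has leading term $\frac12\tr\Lambda^2/(v-v_i)^2$ at $v_i$, and equals $\frac12\tr\Lambda'^2/v^2+o(v^{-2})$ at $\infty$. The residue theorem for $vq\,dv$ gives
\begin{equation}\label{exp}
\theta[Y_\inn]=\sum_{i\in S}v_i\Res_{v_i}(q)\,\frac{dt}t=\Big(\frac12\tr\Lambda'^2-\frac{|S|}2\tr\Lambda^2\Big)\frac{dt}t.
\end{equation}
Now $\tr\Lambda'^2\geq0$. Lemma \ref{toep} and \eqref{norm} show that $\tau$ is a holomorphic function of $s$ times a real power of $t$ with exponent at least $-|S|/2$.
\end{proof}

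When only two points collide we need the exponent exactly. This is where the choice of $\rho_1$ and $\rho_2$ matters.

\begin{lemma}\label{pair}
Let two branch points $u\pm t$ collide while the others stay fixed. Let $k=1,2,3$ according as their transpositions are equal, disjoint, or have one letter in common, and put $s=t^{2/k}$. Then $\tau$ is $t^{2/k-1}$ times a holomorphic function of $s$ near $s=0$.
\end{lemma}

\begin{proof}
Take $u=0$, and decompose $\rho_r$ under the group generated by the two transpositions. Let $Y_\inn$ be $(z^2-t^2)^{-r/10}$ times a block diagonal matrix, scaled by a constant to have determinant $1$. The blocks are as follows.

If $k=1$, they are $1$ and $(z^2-s)^{1/2}$.

If $k=2$, they are $(z-s)^{\epsilon/2}(z+s)^{\epsilon'/2}$ with $\epsilon,\epsilon'\in\{0,1\}$.

If $k=3$, then $\rho_r$ is a sum of trivial representations and $r$ copies of the two-dimensional representation of $S_3$. Let $\zeta_1,\zeta_2,\zeta_3$ be the roots of $\zeta^3-3s\zeta=2z$. For each two-dimensional block take the rows $(\zeta_1,\zeta_2,\zeta_3)$ and $(\zeta_1^2,\zeta_2^2,\zeta_3^2)$ modulo $(1,1,1)$. Their determinant is a nonzero constant times $(z^2-s^3)^{1/2}$.

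In each case $Y_\inn$ is a frame, and near a fixed circle it is holomorphic at $s=0$. It has the form $t^{\Lambda'}Y_1(z/t)$ with $Y_1$ as in \eqref{red}, so \eqref{exp} applies. The multiplicities of the blocks are read off from the characters. The table lists the eigenvalues of $\Lambda'+\frac r5$ and the exponent $e_r=\frac12\tr\Lambda'^2-\tr\Lambda^2$.
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cc|cc|c}
k& r=1& e_1& r=2& e_2& 2e_1+2e_2\\ \hline
1& 1,0,0,0,0& \frac15& 1,1,0,0,0& \frac3{10}& 1\\
2& \frac12,\frac12,0,0,0& -\frac1{20}& 1,\frac12,\frac12,0,0& \frac1{20}& 0\\
3& \frac13,\frac23,0,0,0& -\frac1{45}& \frac13,\frac23,\frac13,\frac23,0& -\frac{13}{90}& -\frac13
\end{array}$$
The last column is $2/k-1$, and Lemma \ref{toep} completes the proof.
\end{proof}

\section{The proof of the Form Lemma}
\label{sec:form}

We first check that $\E_1$ and $\E_2$ are generically trivial, as was assumed above. We then construct $\omega_d$ and bound its poles.

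\begin{lemma}\label{twenty}
There is a cover in $H_{20}$ for which $\E_1$ and $\E_2$ are trivial.
\end{lemma}

\begin{proof}
Let $\sigma_1,\ldots,\sigma_{10}$ be the edges of the wheel with hub $6$, that is, the transpositions $(i,i+1)$ and $(i,6)$ for $i\in\mathbb{Z}/5=\{1,\ldots,5\}$. Choose distinct points $p_1,\ldots,p_{10}$. Consider the cover which is trivial outside small discs about the $p_j$ and has monodromy $\sigma_j$ at both points $p_j\pm\sqrt s$.

The frames for $k=1$ in the proof of Lemma \ref{pair} extend this family of bundles to $s=0$. There the global sections of $\E_r$ are $P(z)\prod_j(z-p_j)^{-r/5}$, where $P$ is a polynomial of degree at most $2r$ with values in $\rho_r$ such that
\begin{equation}\label{cond}
P(p_j)\text{ is fixed by }\sigma_j\qquad(1\leq j\leq10).
\end{equation}
A bundle of degree zero on $\PP$ is trivial if no nonzero section vanishes at $\infty$, and triviality is an open condition. So it suffices to show that, for generic $p_j$, no nonzero $P$ of degree less than $2r$ satisfies \eqref{cond}. This is a system of $10r$ linear equations in $10r$ unknowns, whose determinant is a polynomial in the $p_j$. For each $r$ we give values of the $p_j$, not distinct, at which it is nonzero.

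Let $r=1$. The wheel is the union of the spanning trees $\{12,23,34,45,16\}$ and $\{15,26,36,46,56\}$. Put $p_j=0$ on the first and $p_j=1$ on the second. Then $P(0)$ and $P(1)$ are $S_6$-invariant, hence zero. As $\deg P\leq1$, we get $P=0$.

Let $r=2$. Put $p_j=i$ for $\sigma_j=(i,i+1)$ and for $\sigma_j=(i,6)$. Then $P(i)$ is fixed by the symmetric group of $T_i=\{i,i+1,6\}$. By the character values, this group fixes exactly one line $L_i$ in $\rho_2$. Since $\deg P\leq3$,
$$P(1)-4P(2)+6P(3)-4P(4)+P(5)=0.$$
It remains to show that the five lines are independent, since then all $P(i)$ vanish and $P=0$.

Consider the ten-dimensional space spanned by unit vectors $f_T$, for the three-element subsets $T\subset[6]$, where $f_{[6]\setminus T}=-f_T$ and all other pairs are orthogonal. It is the orthogonal sum $\rho_1\oplus\rho_2$, and both components of $f_T$ have squared length $\frac12$. The $\rho_1$-component is proportional to the indicator vector of $T$ minus its mean. These components have cosine $\frac13$ when $|T\cap T'|=2$ and $-\frac13$ when $|T\cap T'|=1$, so the $\rho_2$-components have the opposite cosines. The $\rho_2$-component of $f_{T_i}$ spans $L_i$. The normalized Gram matrix of these five vectors is the circulant with first row $(1,-\frac13,\frac13,\frac13,-\frac13)$. Its eigenvalues $1$ and $1\pm\frac{\sqrt5}3$ are nonzero.
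\end{proof}

\begin{lemma}\label{glue}
Consider a point of $Z$ at which $\E_1$ and $\E_2$ are trivial for both covers. Near this point, and for small $t\neq0$, they are trivial for the glued cover. Moreover, the pullback of $\Theta$ plus $\frac d2\frac{dt}t$ is holomorphic at $t=0$, and its restriction to $t=0$ is the sum of the forms $\Theta$ of the two covers.
\end{lemma}

\begin{proof}
Let $Y_1$ and $Y_2$ be global frames for the two covers, with $Y_1(\infty)=1$. Take $Y_\inn=Y_1(z/t)$ and $Y_\out=Y_2$. On a small circle about $0$ the function $F=Y_\out Y_\inn^{-1}$ is holomorphic at $t=0$, where it has the factorization $a=1$, $p=Y_2$. So the factorization persists for nearby parameters and depends holomorphically on them.

Thus all $A_i$ are holomorphic at $t=0$. There the outer ones are the residues for $Y_2$, and the inner ones are the residues for $Y_1$, all conjugated by $Y_2(0)$. Let $S$ be the set of inner indices. At $t=0$ we get $\sum_{i\in S}h_{ij}=0$ for $j\notin S$. By \eqref{row} we also get $\sum_{i<j,\ i,j\in S}h_{ij}=-d/2$. Substituting $u_i=tv_i$, $i\in S$, into the definition of $\Theta$ gives the claim.
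\end{proof}

By Lemmas \ref{twenty} and \ref{glue} and induction, $\tau_d$ is defined for every positive multiple $d$ of $20$.

\begin{proposition}\label{single}
The form $\Omega_d=\tau_d\,du_1\wedge\cdots\wedge du_d$ is single-valued on $H_d$.
\end{proposition}

\begin{proof}
Let $\Delta=\prod_{i<j}(u_i-u_j)$. Since $du_1\wedge\cdots\wedge du_d/\Delta$ is symmetric, we have to show that $\tau\Delta$ is single-valued. Its monodromy is a character of $\pi_1(H_d)$.

By (H2), the subgroup $\pi_1(H_d^\infty)$ is generated by powers of half-twists. The least power of a half-twist fixing the tuple is the number $k$ of Lemma \ref{pair}. This power is freely homotopic to a small loop about $s=0$, with the other branch points in general position. By Lemma \ref{pair}, $\tau\Delta$ is $t^{2/k}=s$ times a holomorphic function of $s$. So $\tau\Delta$ is single-valued on $H_d^\infty$.

It remains to renumber the sheets. Apply the map $z\mapsto1/(z-a)$ to a cover which is unbranched over $a$. The $h_{ij}$ do not change, so by \eqref{row} the form $\Theta$ pulls back to $\Theta+\sum_id\log(u_i-a)$. Hence
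\begin{equation}\label{mob}
\tau\Big(\frac1{u_1-a},\ldots,\frac1{u_d-a}\Big)=\mathrm{const}\cdot\tau(u_1,\ldots,u_d)\prod_i(u_i-a),
\end{equation}
with a constant independent of $a$ and the $u_i$. Let $a$ travel once around $u_j$. The right hand side returns to its value. On the left the ordered branch points return to their places, while the numbering of the sheets over $\infty$ changes by a transposition. These transpositions generate $S_6$, so $\tau\Delta$ descends to $H_d$.
\end{proof}

\begin{proof}[Proof of the Form Lemma (Lemma \ref{form})]
Put $\omega_d=\Omega_d/y$.

We start with $(iii)$. The coefficient of $g_t^*\omega_{d+d'}$ is holomorphic for $t\neq0$, and
$$\frac{g_t^*\omega_{d+d'}}{\omega_d\wedge\omega_{d'}}=\frac{t^{d/2}\,\tau_{d+d'}}{\tau_d\,\tau_{d'}}.$$
By Lemma \ref{glue}, on the connected dense open subset of $Z$ where $\tau_d\tau_{d'}\neq0$, this ratio extends holomorphically to $t=0$ with a constant value $\kappa\neq0$. Therefore the Laurent coefficients of $g_t^*\omega_{d+d'}$ of negative order in $t$ vanish on all of $Z$. This proves $(iii)$.

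For $(i)$ and $(ii)$, let $\widetilde X\to X_d$ be the finite covering obtained by ordering the $u_i$ and choosing $y$. The space of $d$ distinct ordered points of $\C^*$ is open in the moduli space $\overline M_{0,d+3}$, with the three extra points at $0,1,\infty$. Its complement is a normal crossing divisor. A component of this divisor corresponds to a set $S$ of points $u_i=u+tv_i$ coming together, either at a variable point $u$ or at one of $0,1,\infty$. Here $t$ is a transversal coordinate.

Near a general point of such a component, write $\omega_d$ as $\frac{dt}t$ times the differentials of the other coordinates times a function. Lemmas \ref{cluster} and \ref{pair} bound the order of this function in $t$.

If $u$ is variable, the Jacobian contributes $|S|-1$. The order is at least $|S|/2-1>0$ for $|S|\geq3$, and at least $2/3$ for $|S|=2$.

If $u=1$, the Jacobian contributes $|S|$, and the order is at least $|S|/2>0$.

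If $u=0$, the factor $1/y$ contributes a further $-|S|/2$, and the order is at least $0$.

The case $u=\infty$ is the same as $u=0$. Indeed, \eqref{mob} with $a=0$ shows that $z\mapsto1/z$ preserves $\omega_d$ up to a constant.

Near any point of $\overline M_{0,d+3}$, with boundary $q_1\cdots q_l=0$, we can write
$$\omega_d=f\,\frac{dq_1}{q_1}\wedge\cdots\wedge\frac{dq_l}{q_l}\wedge dq_{l+1}\wedge\cdots\wedge dq_d,$$
where each branch of $f$ is a Laurent series in $q_1^{1/m},\ldots,q_l^{1/m}$ for some $m$. By the bounds just found, no negative powers occur. If the point lies over $(\C^*)^d$, only positive powers occur, so $\omega_d$ is locally square integrable.

Choose a smooth projective compactification $\overline X$ of $\widetilde X$ which has normal crossing boundary and maps to $\overline M_{0,d+3}$. Let $U\subset\overline X$ be the preimage of $(\C^*)^d$. Since $f$ is bounded, $\omega_d$ has logarithmic poles on $\overline X$. Since it is locally square integrable on $U$, it is holomorphic there.

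We now use two theorems of Deligne. First, on a smooth variety of dimension $d$, the holomorphic $d$-forms with logarithmic poles at infinity map isomorphically onto the Hodge subspace $F^dH^d$ \cite[3.2.13--3.2.14]{D2}. Applied to $\widetilde X$, this proves $(i)$. Applied to $U$, it gives $[\omega_d]\in F^dH^d(U)$.

Second, $F^dH^*(D)=0$ for any variety $D$ of dimension less than $d$ \cite[8.2.4]{D3}. Hence $[\omega_d]$ restricts to zero on $D=U\setminus\widetilde X$, and so it comes from $H^d(U,D)$. It is therefore represented by a closed form vanishing near $D$. The map $U\to(\C^*)^d$ is proper, and $D$ is the preimage of the diagonals. So this form vanishes near collisions. Averaging it over the deck group of $\widetilde X\to X_d$, with the sign by which that group acts on $y$, gives the form $\eta$ of $(ii)$.
\end{proof}

\section{The proof of the main theorem}
\label{sec:proof}

Call a closed odd $d$-form $\xi$ on $X_d$ with compact support {\bf visible} if $\int_{X_d}\xi\wedge\omega_d\neq0$. We show that visible forms give nonzero elements of the Nichols algebra, and that they can be multiplied.

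\begin{proposition}\label{detect}
If $\xi$ is visible, then $\Sym_d\,w(\xi)\neq0$.
\end{proposition}

\begin{proof}
Suppose that $\Sym_d\,w(\xi)=0$. Let $X^\circ\subset X_d$ be the open set where the $u_j$ have distinct arguments. Radial projection fibres $X^\circ$ over the space of covers branched on the unit circle. A fibre is a copy of $\mathbb{R}_{>0}^d$, obtained by moving each point along its own ray. By Stokes' theorem the integral of $\xi$ over a fibre is locally constant on the base. We claim that it is zero.

We may rotate the rays, without letting them meet, until they are all close to the positive real axis. Number them in their angular order. Let $\sigma$ be the tuple on the part of the fibre where $|u_1|<\cdots<|u_d|$. The part where the moduli are ordered by a permutation $\pi$ is reached by exchanging neighbours according to a reduced word $s_{i_1}\cdots s_{i_l}$. In each exchange the point with the smaller number overtakes the other, so all the half-twists turn in the same direction. Choose the direction of the numbering so that they act by the moves $b_i^{-1}$.

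Now let the rays tend to the real axis. Since $\xi$ has compact support, it vanishes when two points are close. So the integral over the fibre tends to
$$\sum_{\pi\in S_d}(-1)^l\int_{C_{\sigma(\pi)}}\xi,\qquad \sigma(\pi)=b_{i_l}^{-1}\cdots b_{i_1}^{-1}\sigma,$$
where the sign compares the two orientations. As $c_i=-b_i$, this is the coefficient of $e_{\sigma_1}\cdots e_{\sigma_d}$ in $\Sym_d\,w(\xi)$. The claim follows.

For $0<\epsilon\leq1$ let $\phi_\epsilon$ be the isotopy of $X_d$, and of its double cover, induced by $u\mapsto u|u|^{\epsilon-1}$. With $\eta$ as in the Form Lemma,
$$\int\xi\wedge\omega_d=\int\xi\wedge\eta=\int\xi\wedge\phi_\epsilon^*\eta.$$
There is a $\delta'>0$ such that, for all small $\epsilon$, the form $\phi_\epsilon^*\eta$ vanishes at the points of the support of $\xi$ where two arguments differ by less than $\delta'$. This is property $(ii)$. On the rest of the support, $\phi_\epsilon^*\eta$ converges uniformly to the pullback of $\eta$ under radial projection. Let $\epsilon\to0$ and integrate first over the fibres. The claim gives $\int\xi\wedge\omega_d=0$, a contradiction.
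\end{proof}

\begin{proposition}\label{mult}
If $\xi$ on $X_d$ and $\xi'$ on $X_{d'}$ are visible, then there is a visible form $\xi''$ on $X_{d+d'}$ with $w(\xi'')=w(\xi)\,w(\xi')$.
\end{proposition}

\begin{proof}
The pullback of $\xi\wedge\xi'$ to $Z$ has compact support. For small $t>0$ let $\xi''$ be its image under $g_t$, extended by zero. A chamber $C_{\sigma''}$ meets the support of $\xi''$ only if $\sigma''$ is the concatenation of good tuples $\sigma$ and $\sigma'$ of lengths $d$ and $d'$. In that case $\int_{C_{\sigma''}}\xi''=\int_{C_\sigma}\xi\int_{C_{\sigma'}}\xi'$. Hence $w(\xi'')=w(\xi)w(\xi')$.

By property $(iii)$ of the Form Lemma, and since $d$ and $d'$ are even,
$$\lim_{t\to0}\int_{X_{d+d'}}\xi''\wedge\omega_{d+d'}=720\,\kappa\int_{X_d}\xi\wedge\omega_d\int_{X_{d'}}\xi'\wedge\omega_{d'}\neq0.$$
So $\xi''$ is visible for small $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
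By property $(i)$ of the Form Lemma and Poincar\'e duality, there is a visible form $\xi$ on $X_{20}$. We may choose it with a rational class in compactly supported cohomology. The chambers are closed submanifolds of $X_{20}$, so $w=w(\xi)$ then has rational coefficients. It has trivial $S_6$-degree by definition.

By Proposition \ref{mult} and induction, $w^k=w(\xi_k)$ for a visible form $\xi_k$ on $X_{20k}$. By Proposition \ref{detect}, $\Sym_{20k}\,w^k\neq0$. Lemma \ref{twist} carries $w$ to an element of $\N_6$ with the same property. Being rational, it is defined over every field of characteristic zero.
\end{proof}

\section{Consequences, and types $C_n$ and $D_n$}
\label{sec:gen}

We first answer the Kurosh problem for the algebras $\N_n$.

\begin{corollary}
The following are equivalent.

$(i)$ $n\leq5$.

$(ii)$ Every homogeneous element of $\N_n$ of positive degree is nilpotent.

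$(iii)$ The trivial module is the only simple $\N_n$-module.
\end{corollary}

\begin{proof}
For $n\leq5$ the algebra $\N_n$ is finite-dimensional (see \cite{FK,MS} and the introduction of \cite{A}), which gives $(ii)$ and $(iii)$. For $n\geq6$, Theorem \ref{main} shows that $(ii)$ fails. Moreover, comparing degrees in $a(1-w)=1$ would force $a=\sum_kw^k$, which is an infinite sum. So $1-w$ lies in a maximal left ideal. The quotient by this ideal is a simple module on which $w$ has the eigenvalue $1$.
\end{proof}

Let $W$ be a finite Coxeter group. Let $V_W$ be spanned by symbols $[\alpha]=-[-\alpha]$, one for each root, with braiding $[\alpha]\otimes[\beta]\mapsto[s_\alpha\beta]\otimes[\alpha]$. Its Nichols algebra $\N_W$ was studied by Bazlov \cite{B}. It is a quotient of the bracket algebra of Kirillov and Maeno \cite{KM}.

\begin{corollary}
If $W$ is irreducible of rank at least $6$, then $\N_W$ contains a polynomial subalgebra generated in degree $20$. In particular this holds in types $C_n$ and $D_n$ for $n\geq6$, and in types $E_6$, $E_7$ and $E_8$.
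\end{corollary}

\begin{proof}
The Coxeter diagram of $W$ contains a subdiagram of type $A_5$. Its roots span a braided subspace of $V_W$ isomorphic to $V_6$. The symmetrizers of $V_W$ restrict to those of $V_6$, so $\N_6$ embeds in $\N_W$.
\end{proof}

Our proof does not write $w$ down, since $\xi$ is obtained by duality. It also does not decide whether $\N_6$ has a nontrivial simple module of finite dimension, and it does not treat the Coxeter groups without a parabolic subgroup of type $A_5$.

\begin{thebibliography}{99}

\bibitem{A} N. Andruskiewitsch, I. Angiono, I. Heckenberger, S. Lentner, C. Reiher, L. Vendramin, Higher Fomin--Kirillov algebras are infinite-dimensional, arXiv:2610.10144.

\bibitem{B} Y. Bazlov, Nichols--Woronowicz algebra model for Schubert calculus on Coxeter groups, J. Algebra 297 (2006).

\bibitem{CGL} M. Cafasso, P. Gavrylenko, O. Lisovyy, Tau functions as Widom constants, Comm. Math. Phys. 365 (2019).

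\bibitem{CVZ} W. Castryck, F. Vermeulen, Y. Zhao, Scrollar invariants, syzygies and representations of the symmetric group, J. Reine Angew. Math. 796 (2023).

\bibitem{Ch} K. Chang, Hurwitz spaces, Nichols algebras, and Igusa zeta functions, preprint, 2023.

\bibitem{D2} P. Deligne, Th\'eorie de Hodge II, Publ. Math. IH\'ES 40 (1971).

\bibitem{D3} P. Deligne, Th\'eorie de Hodge III, Publ. Math. IH\'ES 44 (1974).

\bibitem{DP} A. Deopurkar, A. Patel, Syzygy divisors on Hurwitz spaces, Contemp. Math. 703 (2018).

\bibitem{ETW} J. Ellenberg, T. Tran, C. Westerland, Fox--Neuwirth--Fuks cells, quantum shuffle algebras, and Malle's conjecture for function fields, arXiv:1701.04541.

\bibitem{FK} S. Fomin, A. N. Kirillov, Quadratic algebras, Dunkl elements, and Schubert calculus, Progr. Math. 172 (1999), 147--182.

\bibitem{GVV} B. Greenfeld, L. Vendramin, S. Venkatesh, Point modules of Nichols algebras over non-abelian groups, arXiv:2608.03595.

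\bibitem{JMU} M. Jimbo, T. Miwa, K. Ueno, Monodromy preserving deformation of linear ordinary differential equations with rational coefficients I, Physica D 2 (1981).

\bibitem{KS} M. Kapranov, V. Schechtman, Shuffle algebras and perverse sheaves, Pure Appl. Math. Q. 16 (2020).

\bibitem{KM} A. N. Kirillov, T. Maeno, Noncommutative algebras related with Schubert calculus on Coxeter groups, European J. Combin. 25 (2004).

\bibitem{L} S. Lentner, Quantum groups and Nichols algebras acting on conformal field theories, Adv. Math. 378 (2021).

\bibitem{Ma} B. Malgrange, Sur les d\'eformations isomonodromiques I, Progr. Math. 37 (1983).

\bibitem{M} K. M\'esz\'aros, Root polytopes, triangulations, and the subdivision algebra, II, arXiv:0904.3339.

\bibitem{MS} A. Milinski, H.-J. Schneider, Pointed indecomposable Hopf algebras over Coxeter groups, Contemp. Math. 267 (2000), 215--236.

\bibitem{Mi} T. Miwa, Painlev\'e property of monodromy preserving deformation equations and the analyticity of $\tau$ functions, Publ. RIMS 17 (1981).

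\bibitem{MP} M. Mulazzani, R. Piergallini, Lifting braids, Rend. Istit. Mat. Univ. Trieste 32, Suppl. 1 (2001), 193--219.

\bibitem{V} L. Vendramin, Nichols algebras associated to the transpositions of the symmetric group are twist-equivalent, Proc. Amer. Math. Soc. 140 (2012).

\bibitem{WW} B. Wajnryb, A. Wi\'sniowska-Wajnryb, Lifting of homeomorphisms to branched coverings of a disk, Fund. Math. 217 (2012).

\bibitem{Z} Y. Zhang, On the Fomin--Kirillov algebras, arXiv:2610.20033.

\end{thebibliography}
\end{document}
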